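\documentclass[oneside,reqno,10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Calabi--Yau triples from plumbings: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bae, Jeong and Kim proved that a plumbing of copies of $T^*S^{d+1}$ along a tree gives a Calabi--Yau triple, made of its wrapped Fukaya category, its compact Fukaya category and its cocore disks. We give a proof that does not compute the wrapped Fukaya category. A crude upper bound on the degrees of Reeb chords and one inequality between dimensions show that the cocores form a silting object. The rest follows by truncation. The only theorems on Fukaya categories that we quote are generation by cocores and Poincar\'e duality for closed Lagrangians.
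\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Cluster categories first appeared in \cite{BMRRT} as orbit categories of derived categories of quivers. Amiot \cite{Ami} obtained them as Verdier quotients, and Iyama and Yang \cite{IY} isolated the structure that makes this work. It is a Calabi--Yau triple: a triangulated category, a thick subcategory and a silting object, tied together by a t-structure and a relative Serre duality.

The derived wrapped and compact Fukaya categories of a Liouville manifold are natural candidates for the first two members of such a triple. Let $Q$ be a finite quiver whose underlying graph is a tree, let $d\geq 2$, and let $X_Q^{d+1}$ be obtained by plumbing copies of $T^*S^{d+1}$ according to this tree. Each vertex $i$ gives a Lagrangian sphere $S_i$ and a cocore disk $L_i$. Bae, Jeong and Kim \cite{BJK} showed that the sum of the cocores serves as the third member. We reprove their theorem by means of the following lemma.

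\begin{lem}\label{lem:main}
Let $\cD$ be a thick subcategory of a split-closed algebraic triangulated category $\cC$, and let $Q$ be a finite quiver without oriented cycles. Suppose that $M=\bigoplus_{i\in Q_0}M_i$ split-generates $\cC$, and that there are objects $S_i\in\cD$, $i\in Q_0$, such that the following hold.
\begin{enumerate}
\item $\Hom(M,M[p])=0$ for all sufficiently large $p$.
\item $\Hom^*(M,X)$ is finite dimensional for $X\in\cD$. The space $\Hom^*(M_i,S_j)$ is $\K$, in degree $0$, if $i=j$, and is zero otherwise.
\item $S_i$ is an iterated extension, in some order, of one copy of $M_i$, one copy of $M_j[1]$ for each arrow $j\to i$, and finitely many objects $M_k[a]$ with $a\geq 2$.
\end{enumerate}
Then $(\cC,\cD,M)$ is an ST-triple and the $S_i$ generate $\cD$. If $\cD$ is $(d+1)$-Calabi--Yau, then $(\cC,\cD,M)$ is a $(d+1)$-Calabi--Yau triple.
\end{lem}

\begin{thm}[{\cite[Theorem 1.2]{BJK}}]\label{thm:main}
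Put $\W=\W(X_Q^{d+1})$, $\F=\F(X_Q^{d+1})$ and $L_Q=\bigoplus_{i\in Q_0}L_i$, graded as in Section \ref{sub:plumbing}. Then $(D^\pi\W,D^\pi\F,L_Q)$ is a $(d+1)$-Calabi--Yau triple. In particular, the quotient $D^\pi\W/D^\pi\F$ is a cluster category: it is $d$-Calabi--Yau, with $d$-cluster-tilting object $L_Q$.
\end{thm}

The criterion in \cite[Lemma 1.1]{BJK} assumes that $M$ is silting, that $\End(M)$ is finite dimensional, that the $S_i$ split-generate $\cD$, and that relative duality holds. In Lemma \ref{lem:main} all four are conclusions. For the plumbing, condition (2) is read off from intersection points, and condition (3) is generation by cocores applied to $S_i$. Condition (1) is a bound on Maslov indices, which we get by solving the flow of $|x|^2|y|^2$ near a plumbing point. Since any bound will do, we need neither non-degenerate Reeb chords nor their exact degrees.

\begin{rmk}
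Lekili and Ueda \cite{LU18} proved an earlier result of this kind for some Milnor fibers, using mirror symmetry. The proof of Theorem \ref{thm:main} in \cite{BJK} identifies $\hom_\W(L_Q,L_Q)$ with a Ginzburg dg algebra through Legendrian surgery \cite{EL,LU20}. It takes the cohomology of that algebra from \cite{Her} and the generation of $\F$ by spheres from \cite{AS}. It then derives relative duality from the smooth Calabi--Yau structure of \cite{Gan13} by a calculation with $A_\infty$-bimodules. Jeong, Karabas and Lee \cite{JKL} extend the theorem to other plumbings, starting from the presentation of $\W$ obtained by sectorial descent in \cite{KL}. None of these results is used below.
\end{rmk}

\begin{rmk}
The closest earlier argument is that of Abouzaid and Smith \cite{AS}. For a plumbing of two cotangent bundles, they prove that the wrapped Floer cohomology of the fibers is non-positively graded, by cutting Reeb chords into pieces and bounding the index of each piece. They remark that their proof extends to trees. Section \ref{sub:bound} follows this plan and uses their local model $|x||y|=\mathrm{const}$. What we add there is the explicit solution of the flow and the observation that a crude bound suffices. Generating the compact category by simple modules over a non-positive algebra is also their idea. Step 2 in the proof of Lemma \ref{lem:main} is a standard argument \cite{Ami,KY,AMY}, used in \cite{BJK} as well.
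\end{rmk}

The same ingredients give the morphism spaces of $L_Q$ near degree zero. These are enough to recognize the quotient as the classical cluster category of $Q$.

\begin{cor}\label{cor:orbit}
Let $\nu$ be the Serre functor of $D^b(\mathrm{mod}\,\K Q)$. There is a triangle equivalence from $D^\pi\W/D^\pi\F$ to the orbit category $D^b(\mathrm{mod}\,\K Q)/\nu^{-1}[d]$ which sends $L_Q$ to $\K Q$.
\end{cor}

\subsection{Notations and conventions}

As in \cite{BJK}, the ground field $\K$ is algebraically closed of characteristic zero. We put $n=d+1\geq 3$. The graded space with components $\Hom(X,Y[p])$ is written $\Hom^*(X,Y)$, and $D^\pi$ denotes the split-closed derived category. We write $X\in A*B$ if there is an exact triangle $A\to X\to B\to A[1]$. The operation $*$ is associative, and an \emph{iterated extension} of $E_1,\dots,E_r$ is an object of $E_1*\dots*E_r$, possibly after reordering the $E_k$. Paths in $Q$ are composed like morphisms.

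\section{Calabi--Yau triples}

\subsection{Calabi--Yau triples and cluster categories}

Let $\cC$ be a split-closed triangulated category, $\cD$ a thick subcategory and $M$ an object. Put $H^p(X)=\Hom(M,X[p])$. Let $\cC^{\leq0}$ (resp.\ $\cC^{\geq0}$) consist of the objects $X$ with $H^p(X)=0$ for all $p>0$ (resp.\ $p<0$). The object $M$ is \emph{silting} if it split-generates $\cC$ and lies in $\cC^{\leq0}$.

The pair $(\cC,\cD)$ is \emph{relative $n$-Calabi--Yau} if there are perfect pairings of finite dimensional spaces
\[
\beta_{X,Y}:\Hom(Y,X[n])\times\Hom(X,Y)\to\K,
\]
natural in $X\in\cD$ and $Y\in\cC$. If this holds with $\cD=\cC$, the category $\cC$ is \emph{$n$-Calabi--Yau}.

\begin{dfn}[\cite{AMY,IY}]
We call $(\cC,\cD,M)$ an \emph{ST-triple} if
\begin{enumerate}
\item $\cC$ is Hom-finite and $M$ is silting;
\item $(\cC^{\leq0},\cC^{\geq0})$ is a t-structure on $\cC$;
\item $\cC^{\geq0}\subset\cD$, and this t-structure restricts to a bounded t-structure on $\cD$.
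\end{enumerate}
It is an \emph{$n$-Calabi--Yau triple} if, in addition, $(\cC,\cD)$ is relative $n$-Calabi--Yau.
\end{dfn}

The quotient $\cC/\cD$ is called the \emph{cluster category} of the triple, for the following reason.

\begin{thm}[{\cite[Theorem 5.8, Proposition 5.9]{IY}}]\label{thm:IY}
For a $(d+1)$-Calabi--Yau triple $(\cC,\cD,M)$, the category $\cC/\cD$ is $d$-Calabi--Yau and $M$ is a $d$-cluster-tilting object in it. The quotient functor is bijective on $\Hom(M,M[p])$ for $p<d$, and restricts to an additive equivalence from $\add(M)*\dots*\add(M)[d-1]$ to $\cC/\cD$.
\end{thm}

\subsection{Proof of the main lemma}

\begin{proof}[Proof of Lemma \ref{lem:main}]
\emph{Step 1: $M$ is silting.} Fix a vertex $l$ and put $h^p(X)=\dim\Hom(M_l,X[p])$, possibly infinite. By (3) there are triangles
\[
A\to Y\to M_i\to A[1],\qquad Y\to S_i\to B\to Y[1],
\]
where $A$ and $B$ are iterated extensions of the terms before and after $M_i$. Their long exact sequences give
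\[
h^p(M_i)\leq h^p(Y)+h^{p+1}(A)\leq h^p(S_i)+h^{p-1}(B)+h^{p+1}(A).
\]
A term $M_j[1]$ of $B$ contributes at most $h^p(M_j)$ to the right side. Every other term of $A$ or $B$ contributes at most some $h^q(M_k)$ with $q>p$. Thus
\begin{equation}\label{eq:count}
h^p(M_i)\leq h^p(S_i)+\sum_{j\to i}h^p(M_j)+\bigl(\text{finitely many terms }h^q(M_k)\text{ with }q>p\bigr).
\end{equation}
Use descending induction on $p$, which can start by (1), and for each $p$ use induction along the arrows of $Q$. By (2), we find that $h^p(M_i)$ vanishes for $p>0$ and is finite for all $p$. Hence $M$ is silting and $\cC$ is Hom-finite. For $p=0$, the inequality gives
\begin{equation}\label{eq:paths}
\dim\Hom(M_l,M_i)\leq\#\{\text{paths from $l$ to $i$}\}.
\end{equation}
So $\Lambda=\End(M)$ is a triangular matrix algebra with diagonal entries $\End(M_i)=\K$. It has one simple module for each vertex, and by (2) these are the modules $H^0(S_i)$.

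\emph{Step 2: the t-structure.} By \cite[Theorem 3.8]{Kel}, we may identify $\cC$ with the perfect derived category of a dg algebra $R$, and $M$ with $R$. By Step 1 we may take $R$ to be zero in positive degrees. Truncation of complexes then defines a t-structure on the derived category of all dg $R$-modules. Its heart is the category of $\Lambda$-modules, and the simple objects of the heart are the $S_i$. A dg module with finite dimensional total cohomology is therefore an iterated extension of shifts of the $S_i$. Together with (2), this shows that $\cD$ consists exactly of these modules and is generated by the $S_i$.

For $X\in\cC$, the spaces $H^p(X)$ are finite dimensional and vanish for large $p$. Hence every truncation $\tau_{\geq p}X$ lies in $\cD$, and so $\tau_{<p}X$ lies in $\cC$. The t-structure thus restricts to $\cC$, satisfies $\cC^{\geq0}\subset\cD$, and is bounded on $\cD$.

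\emph{Step 3: relative duality.} Let $\beta$ be an $n$-Calabi--Yau pairing on $\cD$. For $X\in\cD$ and $Y\in\cC$, define
\[
\beta'_{X,Y}(g,f)=\beta_{X,X}(g\circ f,\id_X),\qquad f:X\to Y,\quad g:Y\to X[n].
\]
This is natural in $Y$ by construction. The naturality of $\beta$ shows that $\beta'$ is natural in $X$, and that $\beta'=\beta$ when $Y\in\cD$.

Take $N$ large and put $Y'=\tau_{<-N}Y$. For $a=0,1$, we have $\Hom(X,Y'[a])=0$ because $X$ is perfect, and $\Hom(Y'[a],X[n])=0$ because $X$ has bounded cohomology. The morphism $Y\to Y''=\tau_{\geq-N}Y$ therefore induces isomorphisms
\[
\Hom(X,Y)\cong\Hom(X,Y''),\qquad\Hom(Y'',X[n])\cong\Hom(Y,X[n]).
\]
These identify $\beta'_{X,Y}$ with $\beta_{X,Y''}$, which is perfect since $Y''\in\cD$.
\end{proof}

\begin{rmk}
Condition (1) cannot be dropped. Take $M=R=\K[t]\times\K[t^{\pm1}]$ with $|t|=-d$, let $S$ be the cone of $t$, and let $\cD$ be the thick subcategory it generates. Conditions (2) and (3) hold for the quiver with one vertex and no arrows, but $M$ is not silting.
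\end{rmk}

\section{Plumbings of cotangent bundles of spheres}

\subsection{The plumbing and its Fukaya categories}\label{sub:plumbing}

For each $i\in Q_0$, take a sphere $S_i\cong S^n$ with disjoint charts $\{x\in\R^n:|x|\leq2\}$, one for each neighbor of $i$. The centers of the charts are the \emph{plumbing points}. Give $S_i$ a metric that is Euclidean on the charts, and let $D^*S_i$ be the unit disk bundle, with symplectic form $dp\wedge dq$. Over a chart we write $(q,p)=(x,y)$, and we call $\{|x|\leq1,\ |y|\leq1\}$ a \emph{box}.

Let $P$ be obtained from the $D^*S_i$ by identifying the two boxes of each edge via $(x,y)\mapsto(y,-x)$. In the box of an edge $\{i,j\}$ we use the coordinates coming from $S_i$, so that $S_i=\{y=0\}$ and $S_j=\{x=0\}$.

To define the Liouville form, choose a Morse function $f_i$ on $S_i$ that equals $|x|^2/4$ on the charts and has only one local maximum $q_i$. Choose also a positive smooth function $\kappa$ on $S_i$ that is a small constant outside the charts. On each chart it should be a non-increasing function of $|x|$, equal to $1$ for $|x|\leq1$. The forms
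\[
\lambda=p\,dq-d\langle p,\kappa\nabla f_i\rangle
\]
equal $\frac12(y\,dx-x\,dy)$ on the boxes, so they glue. The Liouville field $Z$ is the sum of $p\,\partial_p$ and the cotangent lift of $\kappa\nabla f_i$, and it is gradient-like for $f_i+|p|^2/4$. This is the usual Weinstein structure on the plumbing. Its skeleton is $\bigcup_iS_i$, and its cocores $L_i$ are the fibers over the points $q_i$.

We round off $P$ as follows. On each $D^*S_i$, choose a smooth function $H$ that is a quadratic form on every fiber, is positive definite except over the plumbing points, and satisfies
\[
H=\tfrac12|x|^2|y|^2\quad\text{over the charts.}
\]
These functions glue to a function on $P$ that vanishes exactly on the skeleton. Over the charts,
\[
Z(H)=2H-\tfrac12|x|\,\kappa'(|x|)\,(x\cdot y)^2\geq2H.
\]
Elsewhere $Z(H)=2H+O(\kappa H)\geq H$. Hence, for a small $\epsilon\in(0,1/5)$, the set $\{H\leq\epsilon^2/2\}$ is a Liouville domain in the interior of $P$, with completion $X_Q^{d+1}$. We denote its boundary by $\Sigma$ and the Hamiltonian flow of $H$ by $\phi_t$. On $\Sigma$, this flow is a positive reparametrization of the Reeb flow.

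Since the underlying graph of $Q$ is a tree, we can grade the spheres so that
\begin{equation}\label{eq:spheres}
\Hom^*(S_i,S_j)=\K[-d],\qquad\Hom^*(S_j,S_i)=\K[-1]\qquad\text{for each arrow }i\to j.
\end{equation}
Also $\Hom^*(S_i,S_i)=\K\oplus\K[-d-1]$, and non-adjacent spheres are disjoint. The disk $L_i$ meets $S_i$ once and misses the other spheres. We grade it so that
\begin{equation}\label{eq:dual}
\Hom^*(L_i,S_i)=\K,\qquad\Hom^*(L_i,S_j)=0\quad(j\neq i).
\end{equation}
These are the gradings of \cite{BJK}. We will use two general theorems.

\begin{thm}[{\cite[Theorem 1.1, Proposition 9.3]{CDRGG}}]\label{thm:gen}
The wrapped Fukaya category of a $2n$-dimensional Weinstein manifold of finite type is generated by the cocores of the critical points of index $n$. More precisely, suppose that an exact Lagrangian meets the skeleton only in the stable manifolds of these critical points, and does so transversely. Then it is isomorphic to a twisted complex with one term for each intersection point, namely a shift of the corresponding cocore.
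\end{thm}

Gradings and signs are left implicit in \cite{CDRGG}; see Remark 1.3 there. An independent proof of generation, which includes them, is given in \cite{GPS}.

\begin{thm}[Poincar\'e duality; {\cite[Section (12j)]{Sei}, \cite[Theorem 2]{Gan23}}]\label{thm:PD}
The Fukaya category of closed exact Lagrangians in a $2n$-dimensional Liouville manifold has a proper Calabi--Yau structure of dimension $n$. In particular, its split-closed derived category is $n$-Calabi--Yau.
\end{thm}

\subsection{The Maslov index}

Let $A,B$ be graded Lagrangian subspaces of a $2n$-dimensional symplectic vector space. Once a compatible complex structure and a quadratic volume form are fixed, the gradings are real numbers $\alpha(A),\alpha(B)$. In suitable unitary coordinates,
\[
A=\R^n,\qquad B=\bigoplus_ke^{\pi\sqrt{-1}\,\theta_k}\,\R,\qquad\sum_k\theta_k=\alpha(B)-\alpha(A).
\]
Put $\mu(A,B)=\sum_k\lceil\theta_k\rceil$. For transverse subspaces this is the usual degree of an intersection point \cite[Section 11]{Sei}. It is locally constant on pairs with fixed $\dim(A\cap B)$. It is therefore independent of the complex structure and invariant under graded symplectic isomorphisms. The definition gives $\mu(A,A)=0$ and
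\begin{gather}
\mu(A,B)+\mu(B,A)=n-\dim(A\cap B),\label{eq:sym}\\
\alpha(B)-\alpha(A)\leq\mu(A,B)<\alpha(B)-\alpha(A)+n.\label{eq:phase}
\end{gather}

Let $V_i$ be the distribution on $D^*S_i$ tangent to the fibers. It can be graded because $S_i$ is simply connected. In the box of an edge $\{i,j\}$, the distributions $V_i=\{dx=0\}$ and $V_j=\{dy=0\}$ are transverse. Using \eqref{eq:sym} and the fact that the graph is a tree, we choose the gradings so that
\begin{equation}\label{eq:V}
\{\mu(V_i,V_j),\ \mu(V_j,V_i)\}=\{1,\ n-1\}\qquad\text{for every edge }\{i,j\}.
\end{equation}
The next two facts are classical; compare \cite{Dui,RS}.

\begin{lem}\label{lem:index}
\leavevmode
\begin{enumerate}
\item $\mu(A,C)\leq\mu(A,B)+\mu(B,C)$.
\item If $\gamma:[0,T]\to\Sigma\cap D^*S_i$ is an orbit of $\phi_t$ and $A$ is a graded Lagrangian subspace at $\gamma(0)$, then
\[
\mu(d\phi_TA,V_i)=\mu(A,V_i)-\sum_{0<t\leq T}\dim(d\phi_tA\cap V_i).
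\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Rotate $B$ by a small positive angle and $A$ by twice that angle. This changes none of the three indices and makes the subspaces pairwise transverse. Now $C$ is the graph of a non-degenerate quadratic form with respect to $A\oplus B$. Diagonalizing it splits the triple into triples of lines. For lines, the claim is $\lceil a+b\rceil\leq\lceil a\rceil+\lceil b\rceil$.

(2) The crossing form of the path $d\phi_tA$ with $V_i$ is a restriction of the fiberwise Hessian of $H$, which is positive definite on $\Sigma$. So the crossings are isolated, and at each of them exactly $\dim(d\phi_tA\cap V_i)$ of the numbers $\theta_k$ decrease through an integer.
\end{proof}

In a cotangent bundle, (2) is the familiar rule that the degree of a geodesic chord is minus its Morse index.

\subsection{An upper bound for degrees}\label{sub:bound}

In a box, the flow on $\Sigma$ is given by
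\begin{equation}\label{eq:flow}
\dot x=|x|^2y,\qquad\dot y=-|y|^2x,\qquad|x||y|=\epsilon.
\end{equation}
The quantity $s=x\cdot y$ is conserved, $|s|\leq\epsilon$, and $\frac{d}{dt}\log|x|=s$. If $s=0$, the orbit never leaves the box. Otherwise it crosses from one of the faces $|y|=1$, $|x|=1$ to the other, in time
\begin{equation}\label{eq:time}
T=\frac{\log(1/\epsilon)}{|s|}>\frac{\pi}{2\epsilon}.
\end{equation}

\begin{lem}\label{lem:box}
If an orbit in $\Sigma$ crosses the box of an edge $\{i,j\}$ in time $T$, coming from $D^*S_j$ and leaving into $D^*S_i$, then $\mu(d\phi_TV_j,V_i)\leq0$.
\end{lem}

\begin{proof}
The orbit runs from $|y|=1$ to $|x|=1$, so $s>0$. By \eqref{eq:V} and Lemma \ref{lem:index}(2), it suffices to find $n-1$ independent solutions $(\xi,\eta)$ of the linearization of \eqref{eq:flow} such that $\eta(0)=0$ and $\xi$ vanishes at some time in $(0,T]$. Choose a plane $\Pi\subset\R^n$ containing $x(0)$ and $y(0)$. The orbit stays in $\Pi\times\Pi$.

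Identify $\Pi$ with $\mathbb{C}$. For initial values $x_0,y_0\in\Pi$, the product $\bar xy$ is conserved, and $x(t)=x_0\exp(t\bar x_0y_0)$. The derivative of this expression with respect to $x_0$ is
\[
\xi_0\longmapsto e^{t\bar x_0y_0}\bigl(\xi_0+t\,x_0y_0\,\bar\xi_0\bigr).
\]
It has a kernel when $t|x_0y_0|=1$, that is, at $t=1/\epsilon$. This gives one solution.

For $\xi,\eta\in\Pi^\perp$, the linearized equations are $\dot\xi=|x|^2\eta$ and $\dot\eta=-|y|^2\xi$. Hence $\ddot\xi-2s\dot\xi+\epsilon^2\xi=0$, and $\eta(0)=0$ means $\dot\xi(0)=0$. Write $s=\epsilon\cos\vartheta$ with $0\leq\vartheta<\pi/2$. Then
\[
\xi(t)=e^{st}\,\frac{\sin(\vartheta-\epsilon t\sin\vartheta)}{\sin\vartheta}\,\xi(0),
\]
where the fraction is read as $1-\epsilon t$ if $\vartheta=0$. This vanishes at $t=\vartheta/(\epsilon\sin\vartheta)$, or at $t=1/\epsilon$ if $\vartheta=0$. We obtain $n-2$ further solutions. All the times found are less than $\pi/(2\epsilon)$, and so less than $T$ by \eqref{eq:time}.
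\end{proof}

\begin{prop}\label{prop:bound}
The graded space $\Hom^*(L_Q,L_Q)$ vanishes in all sufficiently large degrees.
\end{prop}

\begin{proof}
The statement is unaffected by shifting the $L_i$, so in this proof we grade $L_i$ by $V_i$. Let $\gamma:[0,T]\to\Sigma$ be an orbit of $\phi_t$ from $L_i$ to $L_j$. Cut it into box crossings and intervening segments, each segment lying in a single $D^*S_k$. By Lemma \ref{lem:index}(2), a segment of duration $t$ has $\mu(d\phi_tV_k,V_k)\leq0$. Lemma \ref{lem:box} gives the same bound for a crossing. The triangle inequality and the invariance of $\mu$ now yield
\begin{equation}\label{eq:chord}
\mu(d\phi_TV_i,V_j)\leq0.
\end{equation}

Let $r$ be the radial coordinate of the completion, with $\Sigma=\{r=1\}$. Recall from \cite{ASe} that $\Hom^*(L_i,L_j)$ is a direct limit of Floer cohomology groups $HF^*(\psi(L_i),L_j)$. Here $\psi$ is the time-one map of a non-decreasing function $h(r)$ that vanishes for $r\leq1$ and is linear for large $r$. The slope is not the length of a Reeb chord from $L_i$ to $L_j$, so $\psi(L_i)\cap L_j$ is compact. We claim that $\mu\leq1$ at every point of this intersection.

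Where $h'=0$ we also have $h''=0$, so $i=j$ and $\mu=0$. Any other intersection point is the end of a Reeb chord in a level set of $r$. After applying the Liouville flow, we may assume that this chord is a reparametrization of an orbit $\gamma$ as above. Put
\[
A=T_{\gamma(0)}L_i,\qquad A'=(A\cap T\Sigma)\oplus\R\dot\gamma(0),
\]
and give $A'$ any grading. The flows of $h(r)$ and of $H$ both carry $A'$ along the tangent spaces of the Lagrangian swept out by the characteristics through $L_i\cap\Sigma$. Thus $d\psi\,A'=d\phi_TA'$ as graded subspaces. By Lemma \ref{lem:index}(1), \eqref{eq:chord} and \eqref{eq:sym},
\begin{align*}
\mu(d\psi\,A,V_j)&\leq\mu(d\psi\,A,d\psi\,A')+\mu(d\phi_TA',d\phi_TA)+\mu(d\phi_TA,V_j)\\
&\leq\mu(A,A')+\mu(A',A)=1.
\end{align*}
This proves the claim.

Make the intersection transverse by a $C^1$-small, compactly supported Hamiltonian perturbation. By \eqref{eq:phase}, the phase difference at each intersection point was at most $1$ before the perturbation, so it is less than $2$ afterwards. By \eqref{eq:phase} again, every generator of the Floer complex has degree at most $n+1$. This bound does not depend on $h$, so it passes to the limit.
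\end{proof}

\subsection{Proof of the main theorem}

We return to the gradings \eqref{eq:spheres} and \eqref{eq:dual}.

\begin{lem}\label{lem:res}
In $D^\pi\W$, the sphere $S_i$ is an iterated extension of
\[
L_i,\qquad L_j[1]\ \text{ for each arrow }j\to i,\qquad L_k[d]\ \text{ for each arrow }i\to k,\qquad L_i[d+1].
\]
\end{lem}

\begin{proof}
Take a small Morse function on $S_i$ with exactly two critical points, neither of them a plumbing point. The graph of its differential is Hamiltonian isotopic to $S_i$. It meets $S_i$ twice and each adjacent sphere once, transversely, and it misses the other spheres. After a further small perturbation, these points lie in stable manifolds of index $n$. By Theorem \ref{thm:gen}, $S_i$ is an iterated extension of two shifts of $L_i$ and one shift of $L_j$ for each neighbor $j$.

To find the shifts, apply $\Hom^*(-,S_j)$ for any vertex $j$. By \eqref{eq:dual}, a term $L_j[a]$ contributes one dimension in degree $a$, and the other terms contribute nothing. The number of terms of the form $L_j[a]$ equals $\dim\Hom^*(S_i,S_j)$, so no cancellation occurs. The shifts are therefore the degrees of $\Hom^*(S_i,S_j)$, which are listed in and just after \eqref{eq:spheres}.
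\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:main} with $\cC=D^\pi\W$, $\cD=D^\pi\F$ and $M_i=L_i$. The object $L_Q$ generates by Theorem \ref{thm:gen}. Condition (1) is Proposition \ref{prop:bound}. Condition (2) follows from \eqref{eq:dual} and the fact that a closed Lagrangian meets a cocore in finitely many points after a perturbation. Condition (3) is Lemma \ref{lem:res}, since $d\geq2$. Finally, $D^\pi\F$ is $(d+1)$-Calabi--Yau by Theorem \ref{thm:PD}. So we have a $(d+1)$-Calabi--Yau triple, and the statement on the quotient follows from Theorem \ref{thm:IY}.
\end{proof}

\section{Computation of morphism spaces near degree zero}

This section serves only to prove Corollary \ref{cor:orbit}. We write $H^p(X)=\Hom_{D^\pi\W}(L_Q,X[p])$.

\begin{prop}\label{prop:low}
We have $\End(L_Q)\cong\K Q$, and $H^p(L_Q)=0$ for $2-d\leq p\leq-1$.
\end{prop}

\begin{proof}
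Since $L_Q$ is silting, an extension in $L_k[b]*L_j[a]$ splits whenever $a\leq b$. We may therefore sort the terms in Lemma \ref{lem:res} by increasing shift. This gives triangles
\[
K_i\to L_i\to S_i\to K_i[1],\qquad N_i\xrightarrow{\ u\ }\bigoplus_{j\to i}L_j\to K_i\to N_i[1],
\]
with $N_i\in\bigl(\bigoplus_{i\to k}L_k[d-2]\bigr)*L_i[d-1]$.

For $p\geq2-d$ we have $H^{p+1}(N_i)=0$, so $\bigoplus_{j\to i}H^p(L_j)\to H^p(K_i)$ is surjective. For $p<0$ we have $H^p(K_i)\cong H^p(L_i)$. Induction along the arrows gives the required vanishing.

Next, $H^0(N_i)$ is a quotient of $\bigoplus_{i\to k}H^{d-2}(L_k)$, which is zero if $d\geq3$. If $d=2$, the composite $\bigoplus L_k\to N_i\to\bigoplus L_j$ is zero by \eqref{eq:paths}, because there is no path from $k$ to $j$. In both cases $H^0(u)=0$, and we obtain an exact sequence
\[
0\to\bigoplus_{j\to i}H^0(L_j)\to H^0(L_i)\to H^0(S_i)\to0.
\]
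The first map is given by morphisms $L_j\to L_i$, one for each arrow, and $H^0(S_i)$ is spanned by the image of $\id_{L_i}$. By induction along the arrows, the composites of these morphisms along the paths ending at $i$ form a basis of $H^0(L_i)$. Thus $\End(L_Q)\cong\K Q$.
\end{proof}

\begin{thm}[{\cite[Section 4.2]{KR}}]\label{thm:KR}
Let $T$ be a $d$-cluster-tilting object of a split-closed, Hom-finite, algebraic $d$-Calabi--Yau category. Suppose that $\End(T)$ is hereditary and that $\Hom(T,T[p])=0$ for $2-d\leq p\leq-1$. Then the category is triangle equivalent to $D^b(\mathrm{mod}\,\End(T))/\nu^{-1}[d]$, with $T$ corresponding to $\End(T)$.
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor:orbit}]
The quotient $D^\pi\W/D^\pi\F$ is algebraic, as a Verdier quotient of an algebraic category. It is split-closed by Theorem \ref{thm:IY}, because $\add(L_Q)*\dots*\add(L_Q)[d-1]$ is closed under direct summands for the silting object $L_Q$ \cite[Section 2]{IY}. By Theorem \ref{thm:IY}, the conclusions of Proposition \ref{prop:low} remain valid in the quotient. Theorem \ref{thm:KR} therefore applies with $T=L_Q$.
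\end{proof}

\end{document}
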